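\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Zz}{\mathbb Z/2\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{\boldsymbol\nabla}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Dirac}{\mathcal D}
\newcommand{\Ahat}{\hat A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\ud}{\mathrm d}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}
\title{Superconnections and the Local Index Theorem: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
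We give a short proof of Getzler's local index theorem for Dirac operators
coupled to superconnections, and of Kahle's extension of it to families. We show
that a rescaled heat kernel which is bounded by some negative power of the
scaling parameter must converge. No parametrix, asymptotic expansion,
off-diagonal estimate or stochastic analysis is needed.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to prove the local index theorem for Dirac
operators coupled to superconnections, the main theorem of Kahle's paper
\cite{K}, with very little analysis.

Superconnections are due to Quillen \cite{Q}. On a $\Zz$-graded vector bundle
$V\to X$ they are the operators
\[
\Sc=\nabla+\omega,\qquad \omega=\sum_i\omega_i,
\]
with $\nabla$ a connection and $\omega_i\in\Omega^i(X;\End V)$ odd in the total
grading. A superconnection has a Chern character form $\ch\Sc=\Tr e^{-\Sc^2}$,
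where $\Tr$ is the supertrace, and on a spin manifold it has a Dirac operator
$\Dirac(\Sc)$. It may also be rescaled:
\[
\Sc^s=\nabla+\sum_i|s|^{(1-i)/2}\omega_i,\qquad s\in\R^\times.
\]
Write $p_{t,s}(x,y)$ for the integral kernel of $\exp[-t\Dirac(\Sc^s)^2]$.

\begin{theorem}[Getzler]\label{th:main}
Suppose that $X$ is a closed Riemannian spin manifold of dimension $n$, and that
$\Sc$ is a unitary superconnection on a hermitian $\Zz$-graded complex vector
bundle $V\to X$ of finite rank. Then, uniformly in $x\in X$,
\[
\lim_{t\to0}\Tr p_{t,1/t}(x,x)\,\ud x
=(2\pi i)^{-n/2}\bigl[\Ahat(\Omega^X)\ch\Sc\bigr]_{(n)}.
\]
\end{theorem}

For ordinary connections there are short proofs, such as \cite[Ch.~4]{BGV} and
\cite{P}, built on Getzler's rescaling \cite{G1}. They start from the small time
expansion of the heat kernel, which is obtained from a parametrix or from the
Volterra calculus. That expansion concerns a fixed operator, whereas
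$\Dirac(\Sc^{1/t})$ contains the unbounded term $t^{-1/2}\omega_0$. Getzler
\cite{G2} deals with this by stochastic analysis. Kahle \cite{K} transplants the
geometry to $\R^n$, shows that the heat kernel there depends smoothly on a
blow-up parameter, and compares it with the heat kernel of $X$ using parabolic
and off-diagonal estimates with controlled dependence on $s$. This produces an
asymptotic expansion of $p_{t,s/t}$, to which he then applies Getzler's
rescaling.

We keep the rescaling and omit the steps that precede it. Put $\eps=\sqrt t$.
The rescaled heat kernel $v_\eps$, regarded as a tempered distribution on
space-time, satisfies an equation $(H_0+\eps R_\eps)v_\eps=\delta$, where $H_0$
is the heat operator of a harmonic oscillator. Hence
\begin{equation}\label{eq:key}
v_\eps=H_0^{-1}\delta-\eps\,H_0^{-1}R_\eps v_\eps .
\end{equation}
The operator $R_\eps$ loses derivatives and has growing coefficients, but neither
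defect matters for tempered distributions. So a bound on $v_\eps$ by a negative
power of $\eps$, inserted on the right of Eq.~\ref{eq:key}, comes back improved
by a factor of $\eps$. After finitely many repetitions we have
$v_\eps\to H_0^{-1}\delta$. The first bound can be very wasteful, and the
spectral theorem provides one.

Several ingredients are borrowed. The rescaling and the use of Mehler's formula
are Getzler's \cite{G1}. Lichnerowicz formulas for superconnections appear in
\cite{A,K}. Inverting the heat operator on space-time is Greiner's point of view,
used for the index theorem by Ponge \cite{P}. Iterating Duhamel's formula about a
scaling limit is a known route to heat kernel expansions \cite{CHT}, and bounding
rescaled kernels by the spectral theorem and elliptic estimates is familiar in
complex and CR geometry \cite{MM,HZ}. What is new, to our knowledge, is the use
of Eq.~\ref{eq:key} to improve an arbitrary polynomial bound. This one step
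accounts both for locality and for the cancellation of the divergent terms.

Section~\ref{sec:prelim} fixes conventions and squares the Dirac operator.
Section~\ref{sec:local} proves Th.~\ref{th:main}. From analysis it takes only the
Fourier transform, the Sobolev embedding theorem, and basic elliptic theory on a
closed manifold (the elliptic estimate, the spectral theorem, and the existence
of a smooth heat kernel). Section~\ref{sec:families}, which is not needed for
Th.~\ref{th:main}, carries the argument over to families.

\section{Preliminaries}\label{sec:prelim}
Tensor products and commutators are graded, and $0<\eps\le1$ throughout. Let
$e_j$ be a local oriented orthonormal frame, $e^j$ the dual frame, and $\iota_j$
contraction with $e_j$. The Riemannian curvature $\Omega=\Omega^X$ is the
antisymmetric matrix of two-forms
$\Omega_{jk}=\langle R(\cdot,\cdot)e_k,e_j\rangle$, and
\[
\Ahat(\Omega)=\det{}^{1/2}\left(\frac{\Omega/2}{\sinh(\Omega/2)}\right).
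\]

\subsection{Clifford multiplication and Dirac operators}
Let $\Sp$ be the graded spinor bundle, and give $W=\Sp\otimes V$ the connection
$\nabla^W$ induced by the Levi-Civita connection and $\nabla$. Clifford
multiplication satisfies $c(e^j)^2=-1$, and extends to a parallel linear map
\[
c:\Lambda T^*X\otimes\End V\to\End W,\qquad
c(e^{j_1}\wedge\dots\wedge e^{j_p}\otimes A)=c(e^{j_1})\cdots c(e^{j_p})\otimes A,
\]
where $j_1<\dots<j_p$. By definition,
\[
\Dirac(\Sc)=D+c(\omega),\qquad D=\sum_jc(e^j)\nabla^W_{e_j}.
\]
We absorb $\omega_1$ into $\nabla$. Unitarity of $\Sc$ then says that $\nabla$ is
unitary and that each $c(\omega_i)$ is self-adjoint. We shall use the
Lichnerowicz formula \cite[Th.~3.52]{BGV},
\begin{equation}\label{eq:lich}
D^2=\Delta+\kappa/4+c(\nabla^2),
\end{equation}
in which $\Delta$ is the connection Laplacian of $\nabla^W$ and $\kappa$ is the
scalar curvature.

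When $n$ is odd, both sides in Th.~\ref{th:main} vanish. The right side does so
because $\Ahat(\Omega)\ch\Sc$ is an even form. On the left, $\Sp$ consists of two
copies of the ungraded spinors, with
$c(e^j)=\left(\begin{smallmatrix}0&\gamma^j\\ \gamma^j&0\end{smallmatrix}\right)$.
The odd automorphism
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\otimes1$ anticommutes
with $\Dirac(\Sc^s)$, hence commutes with $p_{t,s}(x,x)$, and so the supertrace
is zero. The case $n=0$ is a tautology. From now on $n$ is even and positive, so
that $c$ is bijective.

\subsection{Rescaled Clifford multiplication}
Set $c_\eps(a)=\eps^pc(a)$ when $a$ has form degree $p$, and define a product
$*_\eps$ on $\Lambda T^*X\otimes\End V$ by
$c_\eps(a*_\eps b)=c_\eps(a)c_\eps(b)$. The Clifford relations show that
$a*_\eps b$ is a polynomial in $\eps$ whose constant term is the exterior product
$ab$, and that
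\begin{equation}\label{eq:comm}
[c_\eps(e^j),c_\eps(a)]=-2\eps^2c_\eps(\iota_ja).
\end{equation}
On $\Sp$, the supertrace of $c(e^1)\cdots c(e^n)$ is $(-2i)^{n/2}$, and that of
any shorter product is zero \cite[Prop.~3.21]{BGV}. Thus
\begin{equation}\label{eq:trace}
\Tr c_\eps(a)\,\ud x=(-2i)^{n/2}\eps^n[\Tr a]_{(n)}.
\end{equation}

The scaling of superconnections fits this notation exactly. If $t=\eps^2$, then
\[
Q_\eps:=\eps\Dirac(\Sc^{1/t})=\eps D+c_\eps(\omega),
\]
and $p_{t,1/t}$ is the kernel of $e^{-Q_\eps^2}$.

\begin{lemma}\label{lem:square}
We have
\[
Q_\eps^2=\eps^2\Delta-2\eps^2\sum_jc_\eps(\iota_j\omega)\nabla^W_{e_j}
+c_\eps(\Phi_\eps),
\]
where $\Phi_\eps\in\Omega^\bullet(X;\End V)$ is a polynomial in $\eps$ with
$\Phi_0=\Sc^2$.
\end{lemma}
\begin{proof}
Expand $Q_\eps^2=\eps^2D^2+[\eps D,c_\eps(\omega)]+c_\eps(\omega)^2$ using
Eqs.~\ref{eq:lich} and \ref{eq:comm}. This gives the formula, with
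\[
\Phi_\eps=\eps^2\kappa/4+\nabla^2+\sum_je^j*_\eps\nabla_{e_j}\omega
+\omega*_\eps\omega .
\]
The Levi-Civita connection is torsion free, so
$\sum_je^j\wedge\nabla_{e_j}\omega=[\nabla,\omega]$. Hence
$\Phi_0=\nabla^2+[\nabla,\omega]+\omega^2=\Sc^2$.
\end{proof}

\section{The local index theorem}\label{sec:local}
We shall prove Th.~\ref{th:main} in the following quantitative form.

\begin{theorem}\label{th:local}
Under the hypotheses of Th.~\ref{th:main}, and uniformly in $x\in X$,
\[
\Tr p_{t,1/t}(x,x)\,\ud x
=(2\pi i)^{-n/2}\bigl[\Ahat(\Omega^X)\ch\Sc\bigr]_{(n)}+O(\sqrt t\,).
\]
\end{theorem}

We first give a criterion for the convergence of fundamental solutions on
Euclidean space, and then check that the rescaled heat kernel meets it.

\subsection{A convergence criterion}\label{ssec:criterion}
Fix $x\in X$. Let $\cA=\Lambda T_x^*X\otimes\End V_x$, and let $\Omega$ and $F$
be the values of $\Omega^X$ and $\Sc^2$ at $x$. The part of $F$ of form degree
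zero is $M=\omega_0(x)^2$, which is hermitian and non-negative.

We work in the space $\cS'$ of $\cA$-valued tempered distributions on
$\R\times\R^n$, with coordinates $(\tau,\xi)$ and
$\partial_j=\partial/\partial\xi^j$. Elements of $\cA$ act by left
multiplication, and $\delta$ is the Dirac mass at the origin times $1\in\cA$. The
model operator is
\begin{equation}\label{eq:model}
H_0=\partial_\tau+1
-\sum_j\Bigl(\partial_j+\frac14\sum_k\Omega_{jk}\xi^k\Bigr)^2+F .
\end{equation}
The term $1$ is there to make $H_0$ invertible on $\cS'$.

\begin{definition}\label{def:bounded}
A family $(w_\eps)_{0<\eps\le1}$ in $\cS'$ is \emph{bounded} if
\begin{enumerate}
\item[(i)] there is a continuous seminorm $q$ on the Schwartz space such that
$|\langle w_\eps,\phi\rangle|\le q(\phi)$ for all $\eps$ and $\phi$;
\item[(ii)] $w_\eps$ is smooth on $\{\tau>0\}$, and on each compact subset of
$\{\tau>0\}$ each derivative of $w_\eps$ (of order $\ge0$) is bounded
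independently of $\eps$.
\end{enumerate}
We write $\cB$ for the vector space of bounded families.
\end{definition}

\begin{definition}\label{def:regular}
A family of differential operators is \emph{regular} if it is a finite sum of
terms
\[
\eps^j\,a(\eps\xi)\,\xi^\mu\,\partial_{\tau,\xi}^\nu ,
\]
where $j\ge0$ is an integer, $\mu$ and $\nu$ are multi-indices, and
$a:\R^n\to\End(\cA)$ is smooth and bounded, with all derivatives bounded. Its
\emph{limit} is the operator obtained by setting $\eps=0$.
\end{definition}

By the Leibniz rule, regular families map $\cB$ to $\cB$. They are also closed
under composition, and the limit of a composite is the composite of the limits.
Our aim in this subsection is the following statement, in which $H_\eps$ need not
be invertible or even parabolic.

\begin{proposition}\label{prop:criterion}
Let $H_\eps$ be a regular family with limit $H_0$. Suppose that
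$H_\eps v_\eps=\delta$, and that $v_\eps\in\eps^{-m}\cB$ for some integer
$m\ge0$. Then
\[
v_\eps(1,0)=e^{-1}(4\pi)^{-n/2}\Ahat(\Omega)e^{-F}+O(\eps).
\]
\end{proposition}

We need two facts about the model operator.

\begin{lemma}\label{lem:inverse}
The operator $H_0$ is a bijection of $\cS'$, and $H_0^{-1}\cB\subset\cB$.
\end{lemma}
\begin{proof}
Consider first $P=\partial_\tau+1-\sum_j\partial_j^2+M$. Since $M\ge0$, its
symbol $i\sigma+1+|\eta|^2+M$ has an inverse of norm at most one, whose
derivatives grow at most polynomially. So $P$ is a bijection of $\cS'$. Its
inverse is convolution with
\[
E(\tau,\xi)=\mathbf 1_{\tau>0}\,(4\pi\tau)^{-n/2}
e^{-\tau-|\xi|^2/4\tau}e^{-\tau M}.
\]
This function is integrable, and smooth away from the origin. It decreases
rapidly at infinity along with all its derivatives, because
$\tau+|\xi|^2/4\tau\ge\max(\tau,|\xi|)$. Given $d>0$, we may therefore write
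$E=E'+E''$, with $E'$ integrable and supported in the ball of radius $d$, and
$E''$ a Schwartz function. Let $w_\eps\in\cB$. On compact subsets of
$\{\tau>d\}$, the derivatives of $E'*w_\eps$ are uniformly bounded by (ii), and
those of $E''*w_\eps$ are uniformly bounded by (i). As $d$ is arbitrary,
$P^{-1}w_\eps$ satisfies (ii). It satisfies (i) because the transpose of $P^{-1}$
is continuous on the Schwartz space. Thus $P^{-1}\cB\subset\cB$.

Now $H_0=P+N$, where $N$ is a differential operator with polynomial coefficients
that raises the form degree. Since $P^{-1}$ preserves the form degree, $P^{-1}N$
is nilpotent. Hence $H_0^{-1}=\sum_{k\ge0}(-P^{-1}N)^kP^{-1}$ is a finite sum of
operators that preserve $\cB$.
\end{proof}

\begin{lemma}[Mehler's formula]\label{lem:mehler}
We have $H_0^{-1}\delta=\mathbf 1_{\tau>0}\,h\,e^{-\tau(1+F)}$, where
\[
h=(4\pi\tau)^{-n/2}\Ahat(\tau\Omega)\,e^{-\langle\xi,B\xi\rangle/4},
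\qquad B=\frac\Omega2\coth\frac{\tau\Omega}2 .
\]
\end{lemma}
\begin{proof}
The entries of $\Omega$ are central and nilpotent in $\cA$. So $h$ is the
Euclidean heat kernel times a polynomial in $(\tau,\xi)$ that equals $1$ at
$\tau=0$. Left multiplication by $F$ is triangular for the form degree, with
diagonal blocks $M\ge0$, so $e^{-\tau F}$ grows at most polynomially. The
proposed function is therefore integrable on $\R\times\R^n$, hence tempered, and
it tends to the Dirac mass in $\xi$ as $\tau\downarrow0$. It remains to see that
$H_0$ annihilates it for $\tau>0$.

The matrix $B$ is symmetric, commutes with $\Omega$, and satisfies
$\partial_\tau B=\Omega^2/4-B^2$. With $Z=\Omega/4-B/2$ we have
$(\partial_j+\frac14(\Omega\xi)_j)h=(Z\xi)_jh$. Writing $\tr$ for the trace of
$n\times n$ matrices, we obtain
\begin{align*}
\sum_j\bigl(\partial_j+\tfrac14(\Omega\xi)_j\bigr)^2h
&=\bigl(\tr Z+\langle Z\xi,Z\xi\rangle\bigr)h\\
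&=\bigl(-\tfrac12\tr B+\tfrac14\langle\xi,(B^2-\Omega^2/4)\xi\rangle\bigr)h .
\end{align*}
This equals $\partial_\tau h$, since the logarithmic derivative of
$\tau^{-n/2}\Ahat(\tau\Omega)$ is $-\frac12\tr B$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:criterion}]
For $a$ as in Def.~\ref{def:regular},
\[
a(\eps\xi)-a(0)=\eps\sum_k\xi^ka_k(\eps\xi),\qquad
a_k(y)=\int_0^1(\partial_ka)(uy)\,\ud u ,
\]
and $a_k$ is again bounded along with its derivatives. Hence
$H_\eps=H_0+\eps R_\eps$ with $R_\eps$ regular, and
\[
v_\eps=H_0^{-1}\delta-\eps\,H_0^{-1}R_\eps v_\eps .
\]
The constant family $\delta$ is bounded. By Lemma~\ref{lem:inverse}, the first
term on the right lies in $\cB$ and the second lies in $\eps^{1-m}\cB$. If
$m\ge1$, it follows that $v_\eps\in\eps^{-(m-1)}\cB$. After $m$ such steps we
have $v_\eps\in\cB$, and one more gives $v_\eps-H_0^{-1}\delta\in\eps\cB$. Now
evaluate at $(1,0)$, using (ii) and Lemma~\ref{lem:mehler}.
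\end{proof}

\subsection{The rescaled heat operator}\label{ssec:operator}
Let $y$ be normal coordinates on a ball $U$ about $x$, of a fixed radius smaller
than the injectivity radius of $X$. Trivialise $T^*X$, $\Sp$ and $V$ over $U$ by
radial parallel transport. Then $c$ is constant, $\End V$-valued forms become
$\cA$-valued functions, and
\begin{equation}\label{eq:gauge}
\nabla^W_{\partial/\partial y^j}=\frac{\partial}{\partial y^j}
+\sum_ky^kc(\alpha_{jk}(y))+A_j(y),\qquad \alpha_{jk}(0)=\tfrac14\Omega_{jk},
\end{equation}
for smooth functions $\alpha_{jk}:U\to\Lambda^2T_x^*X$ and $A_j:U\to\End V_x$.
Indeed, the coefficients $\Gamma_j$ of the spin connection lie in
$c(\Lambda^2T_x^*X)$ and satisfy $\sum_jy^j\Gamma_j=0$. So $\Gamma_j(0)=0$, and
$(\partial\Gamma_j/\partial y^k)(0)$ is antisymmetric in $j$ and $k$. It is
therefore half of the spin curvature
\[
R^{\Sp}(e_k,e_j)=\tfrac14\sum_{a,b}\langle R(e_k,e_j)e_a,e_b\rangle c(e^a)c(e^b)
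=\tfrac12c(\Omega_{jk}).
\]

Getzler's rescaling replaces a function $\psi:U\to\End W_x$ by the $\cA$-valued
function $c_\eps^{-1}\psi(\eps\xi)$. It turns
$\eps\nabla^W_{\partial/\partial y^j}$ into
\[
\nabla_j^\eps=\partial_j+\sum_k\xi^k\alpha_{jk}(\eps\xi)*_\eps{}
+\eps A_j(\eps\xi).
\]
By Lemma~\ref{lem:square}, it turns $Q_\eps^2$ into
\[
L_\eps=-\sum_{j,k}g^{jk}(\eps\xi)\nabla_j^\eps\nabla_k^\eps
+\eps\sum_kb^k(\eps\xi)*_\eps\nabla_k^\eps+\Phi_\eps(\eps\xi)*_\eps{},
\]
where the smooth functions $b^k:U\to\cA$ collect the Christoffel symbols in
$\Delta$ and the terms $\iota_j\omega$. Choose $\beta\in C_c^\infty(U)$ with
$\beta(0)=1$, and put
\[
H_\eps=\beta(\eps\xi)\,(\partial_\tau+1+L_\eps).
\]
The coefficients of $H_\eps$ extend by zero to all of $\R\times\R^n$. Since
$*_\eps$ and $\Phi_\eps$ are polynomial in $\eps$, the family $H_\eps$ is
regular. Since $g^{jk}(0)=\delta^{jk}$, $\alpha_{jk}(0)=\frac14\Omega_{jk}$ and
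$\Phi_0(0)=F$, its limit is the model operator of Eq.~\ref{eq:model}.

\subsection{A polynomial bound for the heat kernel}\label{ssec:bound}
Let $K_\tau=e^{-\tau(1+Q_\eps^2)}$, and let $k_\tau(y):W_x\to W_y$ be its kernel
at $(y,x)$. Choose $\chi\in C_c^\infty(U)$ equal to one near the support of
$\beta$, and put
\[
v_\eps(\tau,\xi)=\eps^n\chi(\eps\xi)\,c_\eps^{-1}k_\tau(\eps\xi),\qquad\tau>0.
\]
We pair $v_\eps$ with a Schwartz function $\phi$ by the iterated integral
$\int_0^\infty\bigl(\int v_\eps\phi\,\ud\xi\bigr)\ud\tau$.

\begin{lemma}\label{lem:bound}
We have $v_\eps\in\eps^{-2n}\cB$ and $H_\eps v_\eps=\delta$.
\end{lemma}
\begin{proof}
All constants below are independent of $\eps$. For sections $\psi$ of $W$, put
$\|\psi\|_l=\sum_{j\le l}\eps^j\|\psi\|_{H^j}$. The elliptic estimate for the
fixed operator $D$ says that $\|\psi\|_{H^{j+1}}$ is equivalent to
$\|D\psi\|_{H^j}+\|\psi\|_{H^j}$. Moreover, $Q_\eps-\eps D=c_\eps(\omega)$ is
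uniformly bounded on each $H^j$. So $\|\psi\|_{l+1}$ is uniformly equivalent to
$\|Q_\eps\psi\|_l+\|\psi\|_l$, and by induction $\|\psi\|_l$ is uniformly
equivalent to $\sum_{j\le l}\|Q_\eps^j\psi\|_{L^2}$. As $Q_\eps$ is self-adjoint,
the spectral theorem gives
\begin{equation}\label{eq:smoothing}
\|K_\tau\psi\|_l\le C_l\|\psi\|_l,\qquad
\|K_\tau\psi\|_{l+1}\le C_l\tau^{-1/2}\|\psi\|_l ,
\end{equation}
and the same bounds hold for the adjoint $K_\tau^*=K_\tau$. The Sobolev embedding
$H^{l+n}\subset C^l$ gives
\begin{equation}\label{eq:sobolev}
\eps^l\|\psi\|_{C^l}\le C_l\,\eps^{-n}\|\psi\|_{l+n}.
\end{equation}
For a unit vector $w\in W_x$ we have
$\langle k_\tau w,\psi\rangle_{L^2}=\langle w,(K_\tau^*\psi)(x)\rangle$.
Eqs.~\ref{eq:smoothing} and \ref{eq:sobolev}, with the semigroup law, then yield
\begin{equation}\label{eq:pairing}
|\langle k_\tau w,\psi\rangle_{L^2}|\le C\eps^{-n}\|\psi\|_n,\qquad
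\|k_\tau w\|_{L^2}\le C\eps^{-n}\tau^{-n/2}.
\end{equation}
These two bounds will give the two conditions of Def.~\ref{def:bounded}. Note
that $c_\eps^{-1}$ has norm $O(\eps^{-n})$.

For (i), a change of variables shows that
\begin{equation}\label{eq:slice}
\int v_\eps(\tau,\xi)\phi(\tau,\xi)\,\ud\xi
=c_\eps^{-1}\int\chi(y)k_\tau(y)\phi(\tau,y/\eps)\,\ud y .
\end{equation}
Each matrix entry of the last integral has the form
$\langle k_\tau w,\psi\rangle_{L^2}$, where $\psi$ is $\bar\phi(\tau,y/\eps)$
times a fixed smooth section supported in $U$. For such $\psi$ we have
$\|\psi\|_n\le C\|\phi(\tau,\cdot)\|_{C^n}$. The first bound in
Eq.~\ref{eq:pairing} gives
\[
|\langle v_\eps,\phi\rangle|
\le C\eps^{-2n}\int_0^\infty\|\phi(\tau,\cdot)\|_{C^n}\,\ud\tau,
\]
and the integral is a continuous seminorm on the Schwartz space.

For (ii), write $\partial_\tau^jk_\tau=(-1-Q_\eps^2)^jK_{\tau/2}k_{\tau/2}$. The
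second bound in Eq.~\ref{eq:pairing}, with Eqs.~\ref{eq:smoothing} and
\ref{eq:sobolev}, gives
\[
\eps^l\|\partial_\tau^jk_\tau\|_{C^l}\le C_{j,l}\,\eps^{-2n}
\]
for $\tau$ in a compact subset of $(0,\infty)$. Each $\xi$-derivative of $v_\eps$
brings a factor of $\eps$, and $\eps^nc_\eps^{-1}$ is bounded. So
$\eps^{2n}v_\eps$ satisfies (ii).

Finally, $H_\eps v_\eps=0$ for $\tau>0$, because
$(\partial_\tau+1+Q_\eps^2)k_\tau=0$ and $\chi=1$ near the support of $\beta$.
Fix $\eps$ and let $\tau\downarrow0$. Then $K_\tau^*\psi\to\psi$ uniformly for
smooth $\psi$, and the Riemannian density equals one at $y=0$, so the expression
in Eq.~\ref{eq:slice} tends to $\phi(0,0)$. Integrating by parts over
$\tau\ge\tau_0$ and letting $\tau_0\downarrow0$, we obtain
$H_\eps v_\eps=\beta(0)\delta=\delta$.
\end{proof}

\subsection{Completing the proof}
By Sec.~\ref{ssec:operator} and Lemma~\ref{lem:bound}, the family $v_\eps$
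satisfies the hypotheses of Prop.~\ref{prop:criterion}. With $t=\eps^2$ we have
$v_\eps(1,0)=e^{-1}\eps^nc_\eps^{-1}p_{t,1/t}(x,x)$, and so
\begin{equation}\label{eq:symbol}
\eps^nc_\eps^{-1}p_{t,1/t}(x,x)=(4\pi)^{-n/2}\Ahat(\Omega)e^{-\Sc^2}+O(\eps).
\end{equation}
The constants in the argument depend on $x$ only through bounds on finitely many
derivatives of the metric, the connections and $\omega$ in our trivialisations.
Since $X$ is compact, the error is uniform in $x$. Now apply
Eq.~\ref{eq:trace}, noting that $(-2i)^{n/2}(4\pi)^{-n/2}=(2\pi i)^{-n/2}$. This
proves Th.~\ref{th:local}, and with it Th.~\ref{th:main}.\qed

\section{The theorem for families}\label{sec:families}
\subsection{The pushforward superconnection}
Let $\pi:X\to Y$ be a proper submersion, equipped with a horizontal distribution
and with a metric and spin structure on $T(X/Y)$. In this section $n$ is the
dimension of the fibres, assumed even, and $\Omega=\Omega^\pi$ is the curvature
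of the Levi-Civita connection on $T(X/Y)$. As before, $\Sc=\nabla+\omega$ is a
unitary superconnection on $V\to X$. Put
\[
W=\pi^*\Lambda T^*Y\otimes\Sp(X/Y)\otimes V.
\]
Define $c$ and $c_\eps$ as in Sec.~\ref{sec:prelim}, with vertical covectors
acting by Clifford multiplication and horizontal covectors by exterior
multiplication. Then $c_\eps$ identifies $\Lambda T^*X\otimes\End V$ with
$\pi^*\Lambda T^*Y\otimes\End(\Sp(X/Y)\otimes V)$.

We quote three facts from the differential geometry of Bismut's superconnection
\cite{B}. They involve only the ordinary connection $\nabla$, and may be found in
\cite[Ch.~10, especially Prop.~10.15, Th.~10.17 and Lemmas~10.25--10.26]{BGV}.
\begin{enumerate}
\item[(a)] There are a torsion free connection on $X$ and a connection $\nabla^W$
on $W$ for which $c$ is parallel, and such that the Bismut superconnection of
$(V,\nabla)$ is $D=\sum_ac(e^a)\nabla^W_{e_a}$, the sum running over a frame of
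$TX$.
\item[(b)] Eq.~\ref{eq:lich} holds, with $\Delta$ the Laplacian of $\nabla^W$
along the fibres and $\kappa$ the scalar curvature of the fibres.
\item[(c)] Parallel transport in $W$ along a fibre is $\Lambda T^*Y$-linear, and
Eq.~\ref{eq:gauge} holds in the radial trivialisation over a normal coordinate
ball in the fibre.
\end{enumerate}

Kahle's pushforward of $\Sc$ is $\pi_!\Sc=D+c(\omega)$. Dividing the vertical
metric by $t=\eps^2$ changes it to
\[
\pi_!^t\Sc=\Theta_\eps Q_\eps\Theta_\eps^{-1},\qquad
Q_\eps=\eps D+c_\eps(\omega),
\]
where $\Theta_\eps$ multiplies $p$-forms on $Y$ by $\eps^{-p}$.

\subsection{The limit of the Chern character}
The following theorem is due to Bismut \cite{B} for connections, and to Kahle
\cite{K} in general.

\begin{theorem}\label{th:families}
In the situation above,
\[
\lim_{t\to0}\ch\pi_!^t\Sc
=(2\pi i)^{-n/2}\pi_*\bigl(\Ahat(\Omega^\pi)\ch\Sc\bigr).
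\]
\end{theorem}
\begin{proof}
By (a) and (b), Lemma~\ref{lem:square} holds with the same proof. Its first order
term involves only vertical $e_j$, because the commutator in Eq.~\ref{eq:comm}
vanishes for horizontal covectors. We may thus work on one fibre, near a point
$x$, with $\cA=\Lambda T_x^*X\otimes\End V_x$. Sec.~\ref{ssec:criterion} did not
use the equality $n=\dim X$, and by (c) Sec.~\ref{ssec:operator} applies as
written.

The proof of Lemma~\ref{lem:bound} used self-adjointness only to obtain
Eq.~\ref{eq:smoothing} for $K_\tau$ and $K_\tau^*$, so this is the one point to
check. Let $Q'_\eps$ be the part of $Q_\eps$ of degree zero on $Y$. It is the
self-adjoint operator of Sec.~\ref{sec:prelim} for the fibre, so
Eq.~\ref{eq:smoothing} holds for $K'_\tau=e^{-\tau(1+(Q'_\eps)^2)}$. The
difference $G=Q_\eps^2-(Q'_\eps)^2$ raises the degree on $Y$. By
Lemma~\ref{lem:square} it is an endomorphism plus $\eps$ times a first order
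operator, both polynomial in $\eps$. Hence $\|G\psi\|_l\le C_l\|\psi\|_{l+1}$,
and $\|GK'_\tau\psi\|_l\le C_l\tau^{-1/2}\|\psi\|_l$. Duhamel's formula gives the
finite sum
\[
K_\tau=\sum_{j=0}^{\dim Y}(-1)^j\int_{\tau_0+\dots+\tau_j=\tau}
K'_{\tau_0}(GK'_{\tau_1})\cdots(GK'_{\tau_j})\,\ud\tau_1\cdots\ud\tau_j .
\]
The singularities $\tau_i^{-1/2}$ are integrable on the simplex, so
Eq.~\ref{eq:smoothing} holds for $K_\tau$ with an extra factor
$(1+\tau)^{\dim Y}$. The same is true of $K_\tau^*$, since $G^*$ obeys the same
bounds as $G$. The extra factor is absorbed by the Schwartz seminorm in (i), and
is irrelevant to (ii). As $c_\eps^{-1}$ now has norm $O(\eps^{-\dim X})$, we
obtain $v_\eps\in\eps^{-n-\dim X}\cB$ and $H_\eps v_\eps=\delta$.

Prop.~\ref{prop:criterion} therefore gives Eq.~\ref{eq:symbol} for the kernel of
$e^{-Q_\eps^2}$, uniformly on the fibre. In place of Eq.~\ref{eq:trace}, the form
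$\Theta_\eps\Tr c_\eps(a)\,\ud x$, where $\ud x$ is the volume form of the fibre,
is $(-2i)^{n/2}\eps^n$ times the part of $\Tr a$ of vertical degree $n$. Since
$\ch\pi_!^t\Sc=\Theta_\eps\Tr e^{-Q_\eps^2}$, integration over the fibre finishes
the proof.
\end{proof}

\end{document}
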